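\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{The cut-tree of large trees: sharp criteria for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The cut-tree records how a finite tree falls apart when its edges are deleted in uniform random order. Berzunza proved that it rescales to an interval, in the Gromov-Prokhorov sense, for star-shaped trees with typical height $o(\sqrt n)$ that satisfy a moment condition. We give necessary and sufficient conditions for this convergence. The admissible heights turn out to be all those of order $o(n/\log n)$. For trees of any shape, we characterize tightness by a condition on sums of inverse distances, and we identify the limit whenever the distances converge. We then obtain Gromov-Hausdorff-Prokhorov convergence under an entropy condition whose integrand is optimal. It applies to binary search trees and to all scale-free random trees. For conditioned critical Galton-Watson trees with finite variance, we show that the cut-tree converges to the Brownian tree in this stronger sense if and only if the offspring tail is $o((x\log x)^{-2})$. This answers a question of Bertoin and Miermont.
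\end{abstract}

\section{Introduction and main results}

\subsection{General introduction}

Let $T_n$ be a possibly random tree on $[n]=\{1,\dots,n\}$, and delete its edges one at a time in uniform random order. The connected components that ever appear are called \emph{blocks}. They are the nodes of a binary tree $\Cut(T_n)$, rooted at $[n]$, in which the children of a block are the two pieces into which it splits. The leaves are the singletons, and the height of $\{x\}$ is the number of cuts needed to isolate $x$. This number was introduced by Meir and Moon \cite{MM}, and Janson \cite{J06} expressed it as a number of records.

Limit theorems for cut-trees have mostly been proved one family at a time. Bertoin \cite{Bfire} treated Cayley trees. Bertoin and Miermont \cite{BM} treated conditioned Galton-Watson trees with finite variance in the Gromov-Prokhorov (GP) topology, and asked whether their result holds in topologies of Gromov-Hausdorff type. Variants in which vertices are cut were studied by Dieuleveut \cite{D}, Broutin and Wang \cite{BW}, and He and Winkel \cite{HW}. The last paper proves Gromov-Hausdorff-Prokhorov (GHP) convergence for a vertex cut-tree of trees conditioned on their number of leaves, and lists the question of \cite{BM} as open.

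For random recursive trees, Bertoin \cite{Brec} proved GHP convergence to an interval. Berzunza \cite{Ber} extended this, in the GP topology, to a class of star-shaped trees with typical height $o(\sqrt n)$, and expressed the belief that for larger heights the limit is always random.

Our purpose is to find the exact range of Berzunza's theorem, to free it from the assumption on the shape, and to strengthen the topology. We first fix some terminology.

\subsection{Measured trees and their topologies}

We give $\Cut(T_n)$ edges of unit length and the uniform probability measure $\mu_n$ on its leaves. Multiplying a space by a constant means multiplying its metric by that constant. We use the pointed versions of the following facts from \cite{GPW}; see also \cite{LVW}.

A sequence of random pointed metric probability spaces $(X_n,d_n,\rho_n,\nu_n)$ is GP-tight if and only if, for a point $z_n$ with law $\nu_n$,
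\begin{equation}\label{gpw}
d_n(\rho_n,z_n)\quad\text{and}\quad 1/\nu_n(B(z_n,\delta))\quad\text{are tight, for each }\delta>0.
\end{equation}
Here $B$ denotes a closed ball. The sequence converges in law if and only if it is tight and the distances between the root and an i.i.d.\ sample from $\nu_n$ converge in the sense of finite-dimensional distributions. Their limit determines the limit law.

The GP topology only sees the root and the support of the measure. We always represent a GP limit by the \emph{minimal} complete real tree containing these. The pointed GHP topology, on compact spaces, also requires Hausdorff convergence. A sequence is GHP-tight when its diameters and its covering numbers at each fixed radius are tight.

\subsection{Main results}

Fix a scale $\ell=\ell(n)>0$ with $\ell=o(n)$, and put $s=n/\ell$. Let $d$ be the graph distance in $T_n$, and let $u,u_1,u_2,\dots$ be independent uniform vertices. For a root $\rho_n$ of $T_n$, the hypotheses of \cite{Ber} are
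\begin{equation}\label{H}
\ell^{-1}\big(d(\rho_n,u_1),d(u_1,u_2)\big)\Rightarrow(\zeta_1,\zeta_1+\zeta_2),\tag{$H$}
\end{equation}
where $\zeta_1,\zeta_2,\dots$ are i.i.d.\ in $(0,\infty)$, and
\begin{equation}\label{Hp}
\E\Big[\frac{\ell}{d(u_1,u_2)};\,u_1\ne u_2\Big]\to\E\Big[\frac1{\zeta_1+\zeta_2}\Big]<\infty.\tag{$H'$}
\end{equation}
Set $\lambda(t)=\E e^{-t\zeta_1}$, $\Lambda(t)=\int_0^t\lambda$ and $a=\Lambda(\infty)=\E[1/\zeta_1]$. Let $\mu$ be the probability measure on $(0,a)$ with $\mu((\Lambda(t),\infty))=\lambda(t)$. For a probability measure $\nu$ on $(0,\infty)$, write $I_\nu$ for the smallest closed interval containing $0$ and the support of $\nu$, pointed at $0$ and carrying $\nu$. Berzunza's theorem states that $s^{-1}\Cut(T_n)\Rightarrow I_\mu$ in the GP sense if \eqref{H} and \eqref{Hp} hold, $\ell\to\infty$ and $\ell=o(\sqrt n)$.

A \emph{subtree} is a nonempty connected set of vertices. For a subtree $C$, a vertex $x\in C$ and $\eps>0$, define
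\[
V_C(x)=\sum_{y\in C\setminus\{x\}}\frac1{d(x,y)},\qquad M(C)=\max_{x\in C}V_C(x),\qquad U_\eps(x)=\frac1s\,V_{B(x,\eps\ell)}(x).
\]
Call a family of variables $X_{n,\eps}\ge0$ \emph{negligible} if $\lim_{\eps\to0}\limsup_n\Pb(X_{n,\eps}>\delta)=0$ for all $\delta>0$. Our basic condition is
\begin{equation}\label{U}
U_\eps(u)\text{ is negligible.}\tag{$U$}
\end{equation}

\begin{theorem}\label{t:int}
Let $\nu$ be a probability measure on $(0,\infty)$. Then $s^{-1}\Cut(T_n)\Rightarrow I_\nu$ in the GP sense if and only if \eqref{U} holds and the trees can be rooted so that \eqref{H} holds with $\mu=\nu$.
\end{theorem}

\begin{remark}\label{r:range}\rm
Under \eqref{H} and \eqref{Hp}, the variables in \eqref{Hp} are uniformly integrable. Since
\[
\E U_\eps(u)=\E\big[\ell/d(u_1,u_2);\ 0<d(u_1,u_2)\le\eps\ell\big],
\]
condition \eqref{U} follows. So Theorem \ref{t:int} contains the theorem of \cite{Ber}.

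The $i$th nearest vertex to $x$ is within distance $i$, so $U_\eps(x)\ge s^{-1}\log(\eps\ell)$ for large $n$. Thus \eqref{U} forces $\ell=o(n/\log n)$. Every $\ell\to\infty$ in this range occurs (Section \ref{s:ex}), so there is no threshold at $\sqrt n$.
\end{remark}

Condition \eqref{U} is the right one for trees of any shape. Suppose that, in the sense of finite-dimensional distributions,
\begin{equation}\label{D}
\big(d(u_i,u_j)/\ell\big)_{i,j\ge1}\Rightarrow(D_{ij})_{i,j\ge1},\qquad D_{ij}<\infty.\tag{$D$}
\end{equation}
This covers \eqref{H}, GP convergence to a real tree, and more generally the tree limits of Elek and Tardos \cite{ET,J20}. Given $D$, the points $1,2,\dots$ span a real tree. Cut it by a Poisson process with unit rate per unit length. Let $\tau_{ij}$ be the time at which $i$ and $j$ are separated, with $\tau_{ii}=\infty$, and put
\[
m_i(t)=\lim_{k\to\infty}\frac1k\#\{j\le k:\tau_{ij}>t\},\qquad h_{ij}=\int_0^{\tau_{ij}}m_i(t)\,\dd t.
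\]
The limits exist by exchangeability. For measured real trees, this is the construction of \cite{BM,ADG}.

\begin{theorem}\label{t:gp}
{\rm(i)} The sequence $s^{-1}\Cut(T_n)$ is GP-tight if and only if \eqref{U} holds.

{\rm(ii)} Under \eqref{D} and \eqref{U}, it converges in law. In the limit, the points of an i.i.d.\ sample have heights $h_{ii}$ and mutual distances $h_{ii}+h_{jj}-2h_{ij}$.
\end{theorem}

We turn to the GHP topology. For $r>0$, let $\Phi(r)$ be the largest number of disjoint subtrees $C$ of $T_n$ with $M(C)>r$. Consider the increasing function
\[
\psi(k)=\frac{\log(k+16)}{\log\log(k+16)},\qquad k\ge0,
\]
and the two conditions
\begin{gather}
\max_xU_\eps(x)\text{ is negligible,}\label{Us}\tag{$U^*$}\\
\int_0^\eps\psi(\Phi(sr))\,\dd r\text{ is negligible.}\label{En}\tag{$E$}
\end{gather}

\begin{theorem}\label{t:ghp}
Suppose that $s^{-1}\Cut(T_n)\Rightarrow\mathcal C$ in the GP sense.

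{\rm(i)} If $\mathcal C$ is compact and the convergence holds in the GHP sense, then \eqref{Us} holds.

{\rm(ii)} If \eqref{Us} and \eqref{En} hold, then $\mathcal C$ is compact and the convergence holds in the GHP sense.

{\rm(iii)} Part {\rm(ii)} is false if $\psi$ is replaced by any nondecreasing function $0\le\chi=o(\psi)$. This is so even for trees satisfying \eqref{H} and \eqref{Hp} with $\ell=\lfloor\log_2n\rfloor$ and $\zeta_1\equiv1$.
\end{theorem}

In particular, the natural guess that \eqref{Us} suffices is wrong. We do not claim that \eqref{En} is necessary, and we do not have an exact GHP criterion for all trees. For conditioned Galton-Watson trees, however, parts (i) and (ii) meet.

\begin{theorem}\label{t:gw}
Let $\xi$ be an offspring variable with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $T_n$ be the Galton-Watson tree conditioned to have $n$ vertices, where $n$ runs over all possible sizes. Then $(\sigma\sqrt n)^{-1}\Cut(T_n)$ converges in law to the Brownian continuum random tree in the GHP sense if and only if
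\begin{equation}\label{tail}
\lim_{x\to\infty}(x\log x)^2\,\Pb(\xi>x)=0.
\end{equation}
\end{theorem}

Thus finite variance is not enough: the convergence fails if $\Pb(\xi>x)\sim cx^{-2}(\log x)^{-\beta}$ with $1<\beta\le2$.

\begin{remark}\rm
Theorem \ref{t:gw} also applies to the slightly different cut-tree of \cite{BM}. There one first adds a pendant edge to $T_n$, which changes distances in the cut-tree by at most $1$. One then erases the leaves of the cut-tree and attaches a new leaf to each internal node. The internal nodes of a full binary tree can be joined to distinct leaves by edge-disjoint paths (go left once, then always right). The mass therefore moves by a bounded distance on average, and the two rescaled trees are GHP-close.

Also, every node of $\Cut(T_n)$ is within distance $\log_2n$ of a leaf, and $\log n=o(s)$ under \eqref{U}. So nothing changes if one keeps only the root and the leaves, as in \cite{Ber}.
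\end{remark}

Our proofs use the continuous-time cutting of \cite{BM,Ber} and the record formulas of \cite{J06}. Like Duquesne and Winkel \cite{DW} in their theory of mass erasure, we approximate a measured tree by removing its subtrees of small mass. The main new tool is a Poisson-type tail bound for the number of cuts, valid in every finite tree, which we combine with chaining in the manner of Dudley \cite{Du}.

Section \ref{s:ct} collects the estimates for one vertex. Theorems \ref{t:int} and \ref{t:gp} are proved in Section \ref{s:gp}, and Theorem \ref{t:ghp} in Section \ref{s:ghp}. Section \ref{s:ex} gives examples and proves Theorem \ref{t:gw}, apart from a lemma that is postponed to Section \ref{s:lem}. Section \ref{s:app} gives applications to the isolation of several vertices. The letter $K$ denotes constants that may change from line to line.

\section{Cutting down in continuous time}\label{s:ct}

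Give the edges independent exponential clocks of rate $1/\ell$, and delete each edge when its clock rings. Let $C_x(t)$ be the component of $x$ at time $t$. Let $\tau(x,y)$ be the time at which $x$ and $y$ are separated, with $\tau(x,x)=\infty$. Let $N_x(t)$ count the cuts suffered by the component of $x$ during $[0,t]$, and put
\[
N_x=N_x(\infty),\qquad R_x(t)=N_x-N_x(t).
\]
In $\Cut(T_n)$, the leaf $x$ has height $N_x$, and two distinct leaves $x,y$ are at distance
\begin{equation}\label{dist}
N_x+N_y-2N_x(\tau(x,y))+2.
\end{equation}
Let $Q_x(\eta)$ be the number of non-singleton blocks that contain $x$ and have at most $\eta n$ vertices.

Until Proposition \ref{p:one}, the tree is deterministic. Identify each edge with its endpoint $y$ farther from $x$. It is counted by $N_x$ exactly when its clock is the smallest on the path from $x$ to $y$. Hence
\begin{equation}\label{mean}
\E R_x(t)=\sum_{y\ne x}\frac{e^{-td(x,y)/\ell}}{d(x,y)},\qquad\E N_x=V_{T_n}(x).
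\end{equation}
More generally \cite{J06}, let $\Gamma_i$ be the subtree spanned by $x,y_1,\dots,y_i$, and let $L_i$ be its number of edges. Then
\begin{equation}\label{fact}
\E\binom{N_x}{k}=\sum_{y_1,\dots,y_k}\ \prod_{i=1}^k\frac1{L_i},
\end{equation}
where the sum is over sequences with $y_i\notin\Gamma_{i-1}$ for all $i$. Indeed, the edges $y_1,\dots,y_k$ are all counted and have decreasing clocks exactly when each $y_i$ has the smallest clock in $\Gamma_i$. For such sequences these events are independent.

At a stopping time, the component of $x$ starts a fresh cutting process. We shall also use repeatedly that
\begin{equation}\label{split}
s^{-1}V_C(x)\le U_\eps(x)+\frac{|C|}{\eps n}.
\end{equation}

\begin{lemma}\label{l:one}
Let $A_x(t)=n^{-1}\sum_{y\ne x}\tau(x,y)\wedge t$. For all $t,\eps,\eta>0$:
\begin{itemize}
\item[\rm(a)] $s^{-1}\E N_x(t)\le t$ and $\E\sup_{r\le t}|s^{-1}N_x(r)-A_x(r)|^2\le4t/s$.
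\item[\rm(b)] $s^{-1}\E R_x(t)\le U_\eps(x)+e^{-\eps t}/\eps$ and $s^{-1}\E Q_x(\eta)\le U_\eps(x)+\eta/\eps$.
\item[\rm(c)] If $sU_\eps(x)\ge1$, then $\Pb\big(s^{-1}R_x(1/\eps)\ge U_\eps(x)/(2e)\big)\ge1/(12e^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the argument of \cite[Lemma 1]{BM}. The counting process $N_x$ has compensator
\[
\ell^{-1}\int_0^t(|C_x(r)|-1)\,\dd r=sA_x(t)\le st.
\]
This is also the predictable bracket of the compensated process, and we apply Doob's inequality.

The first bound in (b) follows from \eqref{mean}. For the second, restart when $|C_x(t)|$ first becomes at most $\eta n$, and use \eqref{mean} and \eqref{split}.

For (c), put $v=sU_\eps(x)$. Let $N'$ count the edges of $B(x,\eps\ell)$ counted by $N_x$, and let $Y$ count those among them whose clock exceeds $1/\eps$. Then $Y\le R_x(1/\eps)$ and $\E Y\ge v/e$. Formula \eqref{fact} in the ball gives $\E\binom{N'}2\le v^2$, since $L_i\ge d(x,y_i)$. Hence $\E Y^2\le v+2v^2\le3v^2$, and the Paley-Zygmund inequality concludes.
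\end{proof}

\begin{proposition}\label{p:one}
Let $x_n$ be a random vertex of $T_n$, with $(T_n,x_n)$ independent of the clocks. Then $U_\eps(x_n)$ is negligible if and only if $s^{-1}N_{x_n}$ is tight and $s^{-1}Q_{x_n}(\eps)$ is negligible. In that case $s^{-1}R_{x_n}(1/\eps)$ is negligible too.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:one} conditionally on $(T_n,x_n)$, and write $x=x_n$.

Suppose that $U_\eps(x)$ is negligible. In (b), choose $\eps$ small and then $\eta$ and $1/t$ small. Markov's inequality shows that $s^{-1}Q_x(\eps)$ and $s^{-1}R_x(1/\eps)$ are negligible. With (a), this makes $s^{-1}N_x$ tight.

Conversely, if $|C_x(t)|>\eta n$ then $A_x(t)\ge t(\eta-1/n)$. By (a),
\[
\limsup_n\Pb(|C_x(t)|>\eta n)\le\limsup_n\Pb(s^{-1}N_x\ge t\eta/2),
\]
which tends to $0$ as $t\to\infty$. If $|C_x(t)|\le\eta n$, then $R_x(t)\le Q_x(\eta)$. So $s^{-1}R_x(1/\eps)$ is negligible, and (c) shows that $U_\eps(x)$ is negligible.
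\end{proof}

\section{Proof of Theorems \ref{t:int} and \ref{t:gp}}\label{s:gp}

The blocks with more than $\eta n$ vertices form a subtree $\mathcal K_\eta$ of the cut-tree with at most $1/\eta$ leaves. For $1/n\le\eta<1$, the leaf $x$ is at distance $Q_x(\eta)+1$ from $\mathcal K_\eta$. The part of $\mathcal K_\eta$ below height $As$ is covered by
\begin{equation}\label{cover}
(A/\delta+1)/\eta\quad\text{balls of radius }\delta s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:gp}]
(i) If $Q_u(\eta)>\delta s$, all leaves within distance $\delta s$ of $u$ lie in one block of size at most $\eta n$. So \eqref{gpw} implies that $s^{-1}N_u$ is tight and $s^{-1}Q_u(\eps)$ is negligible. Proposition \ref{p:one} gives \eqref{U}.

Conversely, by \eqref{cover}, the leaves $x$ with $N_x\le As$ and $Q_x(\eta)+1\le\delta s$ lie in at most $(A/\delta+1)/\eta$ balls of radius $2\delta s$. Therefore
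\[
\Pb\big(\mu_n(B(u,4\delta s))\le\kappa\big)\le\Pb(N_u>As)+\Pb(Q_u(\eta)+1>\delta s)+\kappa(A/\delta+1)/\eta .
\]
Under \eqref{U}, Proposition \ref{p:one} now gives \eqref{gpw}.

(ii) Consider $k$ points of a real tree with distance matrix $D$, and a partition $\{J,J^c\}$ of $[k]$ into two nonempty sets. The cut positions that induce this partition form the bridge between the subtrees spanned by $J$ and $J^c$. Its length is
\begin{equation}\label{bridge}
w_J=\tfrac12\min_{i,j\in J,\ p,q\notin J}(D_{ip}+D_{jq}-D_{ij}-D_{pq})^+ .
\end{equation}
So the separation times can be written as $\tau_{ij}=\min e_J/w_J$, where the minimum is over the partitions separating $i$ from $j$ and the $e_J$ are i.i.d.\ standard exponentials. The same holds in $T_n$ with the matrix $d(u_i,u_j)/\ell$. Since \eqref{bridge} is continuous, \eqref{D} gives $(\tau(u_i,u_j))\Rightarrow(\tau_{ij})$, with values in $[0,\infty]$.

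Fix $t<\infty$. By a conditional variance computation, $A_{u_i}(t\wedge\tau(u_i,u_j))$ is within $t/\sqrt k+t/n$, in $L^2$, of
\[
\frac1k\sum_{p=p_0+1}^{p_0+k}\tau(u_i,u_p)\wedge\tau(u_i,u_j)\wedge t,\qquad p_0\ge i\vee j.
\]
As $n\to\infty$ and then $k\to\infty$, these averages converge jointly in law to $\int_0^{t\wedge\tau_{ij}}m_i$. By Lemma \ref{l:one}(a), the variables $s^{-1}N_{u_i}(t\wedge\tau(u_i,u_j))$ have the same joint limit. Since $s^{-1}R_u(1/\eps)$ is negligible, we may let $t\to\infty$ and obtain
\[
\big(s^{-1}N_{u_i}(\tau(u_i,u_j))\big)_{i,j\ge1}\Rightarrow(h_{ij})_{i,j\ge1}.
\]
The $h_{ij}$ are finite because $s^{-1}N_u$ is tight. We conclude by \eqref{dist} and part (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:int}]
Assume \eqref{H} and \eqref{U}. Let $a_i=d(\rho_n,u_i)/\ell$, and let $b_n\ell$ be the height in $T_n$ of the last common ancestor of $u_1$ and $u_2$. By \eqref{H}, $(a_1,a_2-2b_n)\Rightarrow(\zeta_1,\zeta_2)$. As $a_2$ has the same law as $a_1$ and $b_n\ge0$, this forces $b_n\to0$ in probability. Thus $(a_1,a_2)\Rightarrow(\zeta_1,\zeta_2)$. By a variance computation, the conditional law of $a_1$ given $(T_n,\rho_n)$ converges in probability to the law of $\zeta_1$. Hence \eqref{D} holds with $D_{ij}=\zeta_i+\zeta_j$ for $i\ne j$.

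The spanned tree is a star. The times $\gamma_i$ of the first cuts on its rays are i.i.d.\ with $\Pb(\gamma_i>t)=\lambda(t)$. We find $m_i(t)=\lambda(t)\mathbf 1_{\{t<\gamma_i\}}$, and so
\begin{equation}\label{star}
h_{ij}=\Lambda(\gamma_i)\wedge\Lambda(\gamma_j)\qquad\text{for all }i,j.
\end{equation}
As $\Lambda(\gamma_i)$ has law $\mu$, Theorem \ref{t:gp} gives convergence to $I_\mu$.

Conversely, assume convergence to $I_\nu$. Theorem \ref{t:gp}(i) gives \eqref{U}. We take for $\rho_n$ a centroid, that is, a vertex whose removal leaves components of size at most $n/2$.

We first check that distances are tight. By \eqref{dist}, $s^{-1}N_{u_1}(\tau(u_1,u_2))$ converges in law to the minimum of two independent samples from $\nu$, which is positive. By Lemma \ref{l:one}(a),
\[
(1-e^{-1})\,\Pb(d(u_1,u_2)\ge\ell/t)\le\Pb(\tau(u_1,u_2)\le t)\le\Pb\big(s^{-1}N_{u_1}(\tau(u_1,u_2))\le\sqrt t\big)+\sqrt t .
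\]
So $d(u_1,u_2)/\ell$ is tight. Given $T_n$ and $u_1$, the path from $u_1$ to $u_2$ contains $\rho_n$ with probability at least $1/2$, so $d(\rho_n,u_1)/\ell$ is tight too. Put $u_0=\rho_n$ and pass to a subsequence along which $(d(u_i,u_j)/\ell)_{i,j\ge0}\Rightarrow(D_{ij})$. Theorem \ref{t:gp}(ii) applies along this subsequence. It shows that the $h_{ii}$ are i.i.d.\ with law $\nu$, and that $h_{13}=h_{11}\wedge h_{33}$ almost surely.

Suppose that $D_{01}+D_{02}-D_{12}>0$ with positive probability. When $b_n>0$, the vertices $u_1,u_2$ lie in the same component of $T_n\setminus\{\rho_n\}$. With conditional probability at least $1/4$, both $u_3$ and $u_4$ lie outside it, and then the paths $[u_1,u_2]$ and $[u_3,u_4]$ are at distance at least $b_n\ell$. So in the limit, the bridge \eqref{bridge} between $\{1,2\}$ and $\{3,4\}$ has positive length with positive probability. It follows that
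\[
\Pb(\tau_{13}<1<\tau_{12}\wedge\tau_{34})>0.
\]
By de Finetti's theorem, $m_1(1)>0$ almost surely on $\{\tau_{12}>1\}$, and $m_3(1)>0$ almost surely on $\{\tau_{34}>1\}$. On the displayed event we thus have $h_{11}>h_{13}$ and $h_{33}>h_{13}$, a contradiction.

Consequently $D_{ij}=\zeta_i+\zeta_j$ for distinct $i,j\ge1$, where $\zeta_i=D_{0i}$. The $\zeta_i$ are exchangeable, hence conditionally i.i.d.\ with a possibly random Laplace transform $\lambda$. The proportion of vertices $y$ with $0<d(u,y)\le\eps\ell$ is at most $\eps U_\eps(u)$. So \eqref{U} gives $D_{12}>0$ almost surely, and therefore $\zeta_1>0$ almost surely. Formula \eqref{star} now holds conditionally on $\lambda$, and the law of large numbers for $(h_{ii})$ gives $\mu=\nu$ almost surely. Finally, $\Lambda'(t)=\nu((\Lambda(t),\infty))$ yields
\[
t=\int_0^{\Lambda(t)}\frac{\dd r}{\nu((r,\infty))},
\]
which determines $\Lambda$. Thus $\lambda$ is deterministic and does not depend on the subsequence. This proves \eqref{H}.
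\end{proof}

\section{Proof of Theorem \ref{t:ghp}}\label{s:ghp}

We begin with two estimates for an arbitrary deterministic tree. The mean of $N_x$ alone only yields an exponential tail. A bound on the mean at \emph{every} vertex yields a tail of Poisson type.

\begin{lemma}\label{l:poisson}
Let $C$ be a finite tree with $M(C)\le r$, where $r\ge1$. The number $N_x$ of cuts needed to isolate $x$ in $C$ satisfies
\[
\E\,e^{\theta N_x/r}\le\exp(32e^{5\theta}),\qquad\theta>0.
\]
\end{lemma}

\begin{proof}
We have $V_C(x)\ge\log|C|$, so $N_x\le|C|\le e^r$. This settles the case $\theta>r$.

Let $\theta\le r$, and put $q=e^{\theta/r}-1\le2\theta/r$ and $\beta=e^{-4\theta}$. By \eqref{fact}, $\E(1+q)^{N_x}$ is the total weight of the finite sequences $y_1,y_2,\dots$ with $y_i\notin\Gamma_{i-1}$, where step $i$ has weight $q/L_i$. Call step $i$ \emph{short} if $d(y_i,\Gamma_{i-1})\le\beta L_{i-1}$, and \emph{long} otherwise. A long step has \emph{level} $j$ if $2^j\le L_i<2^{j+1}$. We bound the total weight of the steps of each type that can be made from a given subtree $\Gamma$ with $L$ edges.

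If $y$ is at distance $p\in[1,\beta L]$ from $\Gamma$, then by connectedness of $\Gamma$,
\[
\sum_{z\in\Gamma}\frac1{d(y,z)}\ge\sum_{i=0}^L\frac1{p+i}\ge\log(1/\beta)=4\theta.
\]
Since $\sum_{z\in\Gamma}V_C(z)\le(L+1)r$, there are at most $(L+1)r/(4\theta)$ such $y$. Each has weight at most $q/(L+1)$, so the short steps have total weight at most $1/2$.

The long steps of level $j$ have total weight at most $qv_j$, where
\[
v_j=2^{-j}\#\{y:0<d(x,y)<2^{j+1}\},\qquad\sum_{j\ge0}v_j\le4V_C(x)\le4r.
\]

In any sequence, the first step is long and the levels are nondecreasing. Each long step of level $j$, after the first one, adds more than $\beta2^j$ edges. So there are at most $P=\lceil1/\beta\rceil\le2e^{4\theta}$ long steps of each level. Fix the list of types and sum over the vertices, starting from the last. Then sum over the number of short steps following each long step, which gives a factor $2$ per long step. We obtain
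\[
\E(1+q)^{N_x}\le\prod_{j\ge0}\sum_{p=0}^P(2qv_j)^p\le\prod_{j\ge0}(1+2qv_j)^P\le e^{8qrP}\le\exp(32\theta e^{4\theta}).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:chain}
For a finite tree $T$, let $W(r)$ be the maximum over $x$ of the number of non-singleton blocks $C\ni x$ with $M(C)\le r$. There is an absolute constant $K$ such that
\[
\E W(r)\le K\int_0^r\psi(\Phi(t))\,\dd t.
\]
In particular, the expected height of $\Cut(T)$ lies between $M(T)$ and $K M(T)\psi(|T|)$.
\end{proposition}

\begin{proof}
Put $r_j=2^{-j}r$. There is a set $S_j$ of at most $\Phi(r_j)$ vertices that meets every subtree $C$ with $M(C)>r_j$. To build it, root $T$, select such a subtree whose top vertex is as deep as possible, add that vertex to $S_j$, discard all subtrees containing it, and repeat. The selected subtrees are disjoint.

Let $Y_j(z)$ count the non-singleton blocks $C\ni z$ with $M(C)\le r_j$. The function $M$ is increasing under inclusion. For a given $x$, the blocks $C\ni x$ with $r_{j+1}<M(C)\le r_j$ are nested. The smallest of them contains some $z\in S_{j+1}$, so all of them do. Non-singleton blocks have $M\ge1$, and therefore
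\[
W(r)\le\sum_{j\ge0:\,r_j\ge1}\ \max_{z\in S_{j+1}}Y_j(z),
\]
with an empty maximum equal to $0$.

Restart at the first block $C\ni z$ with $M(C)\le r_j$. Lemma \ref{l:poisson} gives $\E e^{\theta Y_j(z)/r_j}\le\exp(32e^{5\theta})$. Take $k=\Phi(r_{j+1})$ and $\theta=\frac15\log\log(k+16)$. By Jensen's inequality,
\[
\E\max_{z\in S_{j+1}}Y_j(z)\le\frac{r_j}\theta\big(\log(k+16)+32e^{5\theta}\big)=165\,r_j\psi(k)\le660\int_{r_{j+2}}^{r_{j+1}}\psi(\Phi(t))\,\dd t.
\]
Summing over $j$ proves the first claim. The second follows from $\Phi\le|T|$ and \eqref{mean}.
\end{proof}

\begin{lemma}\label{l:up}
Suppose that $s^{-1}\Cut(T_n)\Rightarrow\mathcal C$ in the GP sense. Then $\mathcal C$ is compact and the convergence holds in the GHP sense if and only if $G_\eps=s^{-1}\max_xQ_x(\eps)$ is negligible.
\end{lemma}

\begin{proof}
Let $(X,d,\rho,\nu)$ be a compact real tree with a probability measure. Let $g(X)$ be the largest distance from a point to the minimal subtree containing $\rho$ and the support of $\nu$. Let $g_\eta(X)$ be the supremum of the heights of the subtrees above those points whose descendants have mass at most $\eta$, or $0$ if there are none. For the rescaled cut-tree and $\eta<1$, $g_\eta$ differs from $G_\eta$ by at most $1/s$. If $X_n\to X$ in the GHP sense, we claim that
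\begin{equation}\label{semi}
\limsup_ng_{\eta_n}(X_n)\le g(X)\le\liminf_ng_\eta(X_n)\qquad\text{whenever }\eta_n\to0,\ \eta>0.
\end{equation}
Indeed, put $b(x,z)=\frac12(d(\rho,x)+d(\rho,z)-d(x,z))$. The descendants of the ancestor of $x$ at height $h$ form the set $\{b(x,\cdot)\ge h\}$. The distance from $x$ to the minimal subtree is $d(\rho,x)-\operatorname{ess\,sup}_\nu b(x,\cdot)$. Embed all the trees in one compact space. If $x_n\to x$, the law of $b(x_n,\cdot)$ under $\nu_n$ converges weakly to that of $b(x,\cdot)$ under $\nu$. The portmanteau theorem gives both inequalities.

Under GHP convergence to the minimal tree $\mathcal C$, Skorokhod's representation and \eqref{semi} show that $G_{\eta_n}\to0$ in probability for every $\eta_n\to0$. So $G_\eps$ is negligible.

Conversely, suppose that $G_\eps$ is negligible. If $\mathcal K_\eta$ reaches height $As$, then a proportion at least $\eta$ of the leaves are at least that high. This has probability at most $\Pb(N_u\ge As)/\eta$. Every point is within distance $sG_\eta+1$ of $\mathcal K_\eta$, so \eqref{cover} gives GHP-tightness. By \eqref{semi} and Fatou's lemma, every limit point $X$ has $g(X)=0$ almost surely. It is therefore the minimal representative of its GP class, which has the law of $\mathcal C$.
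\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ghp}]
(i) The variables $s^{-1}\max_xN_x$ are tight, and $G_\eps$ is negligible by Lemma \ref{l:up}. Proposition \ref{p:one} shows that $U_\eps(x_n)$ is negligible for every choice of $x_n$ as a function of $T_n$. If \eqref{Us} failed, there would be $\delta>0$, $\eps_k\to0$ and $n_k\uparrow\infty$ with $\Pb(\max_xU_{\eps_k}(x)>\delta)>\delta$ in $T_{n_k}$. Taking a maximizer for $x_{n_k}$ gives a contradiction, since $U_\eps$ increases with $\eps$.

(ii) On the event $\{\max_xU_\eps(x)+\eta/\eps\le\delta\}$, every subtree of size at most $\eta n$ has $M\le\delta s$, by \eqref{split}. On this event, Proposition \ref{p:chain} gives
\[
\E[G_\eta\mid T_n]\le K\int_0^\delta\psi(\Phi(sr))\,\dd r.
\]
Choose $\delta$ using \eqref{En}, then $\eps$ using \eqref{Us}, and then $\eta$. Markov's inequality shows that $G_\eps$ is negligible, and Lemma \ref{l:up} applies.

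(iii) Let $\ell=\lfloor\log_2n\rfloor$, $L=\lceil\frac14\log\ell\rceil$, $k=\lceil e^L\rceil$ and $m=\lfloor s/L\rfloor$. A \emph{comb} consists of a path with $L$ vertices, its spine, with $m$ leaves attached to each of them. Take $k$ combs. Join the spine of each one, by its own path of length $\ell$, to the root of a binary tree that is filled level by level with the remaining vertices. The combs and the paths have $o(n)$ vertices, so \eqref{H} holds with $\zeta_1\equiv1$.

A ball of radius $\ell/4$ contains $O(n^{1/4})$ vertices outside the combs, and meets at most one comb. A comb has $L(m+1)$ vertices, of which at most $2(m+1)$ are at any given distance from a given vertex. Hence
\[
\max_xU_{1/4}(x)\le c_n:=K(\log L)/L\to0.
\]
This gives \eqref{Us}. It also gives the uniform integrability needed for \eqref{Hp}.

Let $r\ge n^{-1/2}$ and $M(C)>sr$. If $r\ge2c_n$, then $|C|\ge rn/8$ by \eqref{split}. The same holds for large $n$ if $C$ meets no spine, since $C$ then avoids the combs and $M(C)\le Kn^{1/4}+4|C|/\ell$. So $\Phi(sr)\le8/r+kL\mathbf 1_{\{r<2c_n\}}$, and
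\[
\int_0^\eps\chi(\Phi(sr))\,\dd r\le n^{-1/2}\chi(n)+2c_n\chi(2kL)+\int_0^\eps\chi(16/r)\,\dd r.
\]
Since $\psi(2kL)=O(L/\log L)$, condition \eqref{En} holds with $\chi$ in place of $\psi$.

On the other hand, with probability at least $1-(1-e^{-L})^k\ge1-e^{-1}$, some spine is intact at time $\ell$. With probability tending to $1$, all the joining paths are cut before time $\ell/2$, and every comb loses at least $s/5$ leaves during $(\ell/2,\ell)$; note that $e^{-1/2}-e^{-1}>1/5$. On these events, at least $s/5$ cuts fall on blocks of size $o(n)$ containing the intact spine. So $\liminf_n\Pb(G_\eps\ge1/5)>1/2$ for every $\eps$. By Lemma \ref{l:up}, GHP convergence fails.
\end{proof}

\section{Examples}\label{s:ex}

The following criterion is often enough.

\begin{corollary}\label{c:easy}
Suppose that \eqref{H} holds, and that $\psi(n)\max_xU_{\eps_0}(x)\to0$ in probability for some $\eps_0>0$. Then $a<\infty$ and $s^{-1}\Cut(T_n)\Rightarrow I_\mu$ in the GHP sense.
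\end{corollary}

\begin{proof}
Clearly \eqref{Us} and \eqref{U} hold. Put $c=\max_xU_{\eps_0}(x)$. By \eqref{split}, $\Phi(sr)\le2/(\eps_0r)$ for $r\ge2c$. So the integral in \eqref{En} is at most $2c\psi(n)+\int_0^\eps\psi(2/(\eps_0r))\,\dd r$. Apply Theorems \ref{t:int} and \ref{t:ghp}.
\end{proof}

\paragraph{1. Trees with bounded degrees.} Suppose that the degrees are bounded and $\ell=O(\log n)$. For small $\eps_0$, balls of radius $\eps_0\ell$ have at most $\sqrt n$ vertices, so \eqref{H} alone implies GHP convergence. This covers binary search trees, $b$-ary recursive trees and merged regular trees, for which \eqref{H} is recorded in \cite[Section 4]{Ber}.

\paragraph{2. Scale-free random trees.} Fix $\alpha>-1$ and start from one edge. Each new vertex attaches to an existing vertex $x$ with probability proportional to $w_x=\deg(x)+\alpha$. Condition \eqref{H} holds with $\ell=\frac{1+\alpha}{2+\alpha}\log n$ and $\zeta_1\equiv1$; see \cite[Section 4]{Ber}. Put
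\[
\Sigma_n=\sum_{x,y\in T_n}w_xw_y2^{-d(x,y)}.
\]
Attaching a vertex to $v$ increases $\Sigma_n$ by $(3+\alpha)\sum_yw_y2^{-d(v,y)}+c_\alpha$, for a constant $c_\alpha$. Hence
\[
\E\Sigma_{n+1}=\Big(1+\frac{3+\alpha}{(2+\alpha)n-2}\Big)\E\Sigma_n+c_\alpha,
\]
so that $\E\Sigma_n=O(n^\beta)$ with $\beta=\frac{3+\alpha}{2+\alpha}\in(1,2)$. Now $\max_x|B(x,r)|^2\le4^r\Sigma_n/(1+\alpha)^2$. For small $\eps_0$, all balls of radius $\eps_0\ell$ therefore have at most $n^c$ vertices with high probability, for some $c<1$. Corollary \ref{c:easy} gives GHP convergence to $[0,1]$ with Lebesgue measure, for every $\alpha>-1$.

\paragraph{3. Star-shaped trees of large height.} Let $\ell\to\infty$ with $\ell=o(n/\log n)$. Glue $\lceil s\rceil$ paths of nearly equal lengths at a common root, to form a tree with $n$ vertices. Then \eqref{H} holds with $\zeta_1$ uniform on $[0,1]$. If $x$ is farther than $\eps\ell$ from the root, then $U_\eps(x)\le2(1+\log\ell)/s\to0$. So \eqref{U} holds, and the GP limit is the deterministic half-line $I_\mu$.

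Condition \eqref{U} cannot be dropped. Let $\ell=\lfloor\log n\rfloor$, glue $\lfloor\sqrt\ell\rfloor$ paths of length $\ell$ at a root, and share the remaining vertices equally as leaves at their far ends. Then \eqref{H} holds, but $U_\eps(u)\to\infty$ in probability.

\paragraph{4. Galton-Watson trees.} Take $T_n$ as in Theorem \ref{t:gw} and $\ell=\sqrt n/\sigma$. By Aldous \cite{A}, \eqref{D} holds with the distances of the Brownian tree. Devroye and Janson \cite[Theorem 1.1]{DJ} proved that the expected number of pairs of vertices at distance $k$ is at most $Knk$. Thus $\E U_\eps(u)\le K\eps$, and Theorem \ref{t:gp} recovers GP convergence to the cut-tree of the Brownian tree. That limit is again a Brownian tree \cite[Theorem 1]{BM}.

It remains to examine \eqref{Us} and \eqref{En}. These are unaffected by a constant factor in $\ell$, so from now on $\ell=s=\sqrt n$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put $S_m=\sum_{i\le m}(\xi_i-1)$. List the numbers of children of the vertices of $T_n$ in depth-first order, cyclically, starting from a uniform vertex. By the cycle lemma, this list has the law of $(\xi_1,\dots,\xi_n)$ given $S_n=-1$. By the local limit theorem, $\sup_z\Pb(S_m=z)\le K/\sqrt m$, and $\Pb(S_m=z)$ is of exact order $m^{-1/2}$ for $z=O(\sqrt m)$ in the appropriate lattice.

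For $\theta\in[n^{-1/4},1]$, call a vertex \emph{big} if it has more than $\Delta=\theta\sqrt n/\log n$ children. Let $\beta_\theta$ be the number of big vertices. Let $Y_\theta$ be the maximum of $M(C)/\sqrt n$ over the subtrees $C$ with no big vertex and $|C|\le\theta^2n/2$.

\begin{lemma}\label{l:gw}
Under \eqref{tail}, there is a sequence $\omega_n\to0$ such that, for large $n$ and all $\theta\in[n^{-1/4},1]$,
\[
\E\beta_\theta\le\omega_n\theta^{-2}\qquad\text{and}\qquad\E Y_\theta\le K\theta^{1/3}.
\]
\end{lemma}

The proof is given in Section \ref{s:lem}.

\begin{proof}[Proof of Theorem \ref{t:gw}]
Assume \eqref{tail}. Fix $\theta$ and put $\eps=\theta^2/4$. With probability tending to $1$ there is no big vertex. On this event, given $x$, let $C$ consist of $\lfloor\theta^2n/2\rfloor$ vertices nearest to $x$, including $x$. If $B(x,\eps\sqrt n)\subset C$, then $U_\eps(x)\le Y_\theta$. Otherwise $C\subset B(x,\eps\sqrt n)$, and $Y_\theta\ge(|C|-1)/(\eps n)\ge1$. So $1\wedge\max_xU_\eps(x)\le Y_\theta$, and letting $\theta\to0$ proves \eqref{Us}.

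Next, sum over $\theta=2^{-j}\in[n^{-1/4},1]$ to define
\[
A=1+\sum_\theta\big(\theta^{-1/4}Y_\theta+\theta^3\beta_\theta\big).
\]
By Lemma \ref{l:gw}, $\E A\le K$. A subtree with $M(C)>Y_\theta\sqrt n$ contains a big vertex or has more than $\theta^2n/2$ vertices. Hence
\[
\Phi(A\theta^{1/4}\sqrt n)\le\beta_\theta+2\theta^{-2}\le3A\theta^{-3}.
\]
For $2An^{-1/16}\le r\le1$, choose the dyadic $\theta$ with $\frac12(r/A)^4<\theta\le(r/A)^4$. This gives $\Phi(r\sqrt n)\le24A^{13}r^{-12}$. For $\eps\le1$, the integral in \eqref{En} is thus at most
\[
2An^{-1/16}\psi(n)+\int_0^\eps\psi(24A^{13}r^{-12})\,\dd r,
\]
which is negligible. Theorem \ref{t:ghp}(ii) gives GHP convergence.

Now suppose that \eqref{tail} fails. There are $c>0$ and arbitrarily large integers $p$ with $\Pb(\xi>p)\ge c(p\log p)^{-2}$. For these $p$, choose possible sizes $n\sim(p\log p)^2$. Let $\mathcal A$ be the event that:
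\begin{itemize}
\item the first index $i$ with $\xi_i>p$ is at most $n/4$;
\item the first $p$ trees coded by $\xi_{i+1},\xi_{i+2},\dots$ have total size at most $n/4$;
\item the generation sizes of this forest satisfy $Z_j\ge p/2$ for $0\le j\le n^{1/4}$.
\end{itemize}
The first requirement has probability bounded away from $0$. The $p$ trees are independent Galton-Watson trees, and the size of each has tail $O(x^{-1/2})$. By truncation at $n$ and Markov's inequality, the second requirement fails with probability $O(p/\sqrt n)=o(1)$. The third fails with probability at most $4\sigma^2n^{1/4}/p=o(1)$, by Doob's inequality.

The event $\mathcal A$ depends only on the first $m=\lfloor n/2\rfloor$ variables. For a large constant $K$, the probability of $\mathcal A\cap\{|S_m|\le K\sqrt n\}$ is still bounded away from $0$. By the local limit theorem, this remains true given $S_n=-1$. On $\mathcal A$, the vertex $w$ of $T_n$ corresponding to the index $i$ satisfies, for every $\eps>0$ and all large $n$,
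\[
U_\eps(w)\ge\frac1{\sqrt n}\sum_{0\le j\le n^{1/4}}\frac{p}{2(j+1)}\ge\frac{p\log n}{8\sqrt n}\longrightarrow\frac14.
\]
So \eqref{Us} fails, and Theorem \ref{t:ghp}(i) rules out GHP convergence.
\end{proof}

\section{Applications}\label{s:app}

Let $Z(x_1,\dots,x_j)$ be the number of cuts needed to isolate $x_1,\dots,x_j$, when components containing none of them are discarded. The first part of the next result extends the multiple isolation theorem of \cite[Section 5]{Ber}. The second allows the vertices to be chosen in the worst way, after seeing the order of the cuts.

\begin{corollary}
{\rm(i)} Under \eqref{H} and \eqref{U}, $s^{-1}Z(u_1,\dots,u_j)\Rightarrow\max(X_1,\dots,X_j)$, jointly in $j$, where the $X_i$ are i.i.d.\ with law $\mu$.

{\rm(ii)} Under \eqref{H}, \eqref{Us} and \eqref{En}, $s^{-1}\max_{x_1,\dots,x_j}Z(x_1,\dots,x_j)\to a$ in probability for every fixed $j$.

{\rm(iii)} For Galton-Watson trees satisfying \eqref{tail}, $(\sigma\sqrt n)^{-1}\max_xZ(x)$ converges in law to the height of the Brownian tree.
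\end{corollary}

\begin{proof}
Up to an error of at most $j$, $Z(x_1,\dots,x_j)$ is the length of the subtree of $\Cut(T_n)$ spanned by the root and the leaves $x_1,\dots,x_j$. This length is a continuous function of the distances between these $j+1$ points. So (i) follows from Theorem \ref{t:int}. Its maximum over $j$ points is continuous in the GHP topology, so (ii) and (iii) follow from Theorems \ref{t:ghp} and \ref{t:gw}.
\end{proof}

\section{Proof of Lemma \ref{l:gw}}\label{s:lem}

We first compare $T_n$ with the unconditioned tree. A \emph{pattern} $\mathbf t$ is a finite rooted plane tree in which some leaves are declared open. The other vertices are called specified. Let $\pi(\mathbf t)$ be the product, over the specified vertices $v$, of the probability that $\xi$ equals the number of children of $v$. The pattern \emph{occurs at} $w$ if the tree of descendants of $w$ is obtained by grafting trees on the open leaves.

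If $\mathbf t$ has $k\le3n/4$ specified vertices and $z$ open leaves, then
\begin{equation}\label{pattern}
\E\,\#\{w\in T_n:\mathbf t\text{ occurs at }w\}=n\pi(\mathbf t)\frac{\Pb(S_{n-k}=-z)}{\Pb(S_n=-1)}\le Kn\pi(\mathbf t).
\end{equation}
To see this, use the cyclic list started at $w$ and erase the entries of the specified vertices. This is a bijection onto the lists $(x_1,\dots,x_{n-k})$ with $\sum(x_i-1)=-z$. Indeed, every such list begins with the codes of $z$ uniquely determined trees, which we graft on the open leaves to invert the map.

Since $\log\Delta\ge\frac15\log n$ for large $n$, hypothesis \eqref{tail} and integration by parts give, uniformly in $\theta$,
\begin{equation}\label{mom}
\Pb(\xi>\Delta)=o\Big(\frac1{\theta^2n}\Big),\qquad\E[\xi;\xi>\Delta]\le\frac K{\theta\sqrt n},\qquad\kappa:=\E[\xi^3;\xi\le\Delta]\le\frac{K\theta\sqrt n}{\log^3n}.
\end{equation}
The bound on $\E\beta_\theta$ follows from \eqref{pattern} with $k=1$.

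Let $(Z_j)$ be a Galton-Watson process with $Z_0=1$ and offspring $\xi\mathbf 1_{\{\xi\le\Delta\}}$. Then $\E Z_j\le1$, and
\[
\E Z_{j+1}^2\le\E Z_j^2+\E\xi^2,\qquad\E Z_{j+1}^3\le\E Z_j^3+3\,\E\xi^2\,\E Z_j^2+\kappa.
\]
So $\E Z_j^3\le K(1+j^2+j\kappa)$. By Minkowski's inequality, for integers $r\ge1$,
\begin{equation}\label{third}
\E(Z_0+\dots+Z_{3r})^3\le Kr^4(r+\kappa).
\end{equation}

For a vertex $w$ of $T_n$, count its descendants $y$, including $w$, such that $d(w,y)\le r$ and the path from $w$ to $y$ has no big vertex except possibly $y$. Let $F_r(w)$ be the minimum of this number and $n/2$. We can compute $F_r(w)$ by revealing, in breadth-first order, the numbers of children of the counted vertices, stopping at the latest after $\lceil n/2\rceil$ of them. Each outcome is a pattern $\mathbf t$, and has probability $\pi(\mathbf t)$ in the unconditioned tree. Therefore \eqref{pattern} and \eqref{third} give
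\[
\E\sum_wF_{3r}(w)^3\le Knr^4(r+\kappa).
\]
Adding a big parent to each pattern, we obtain in the same way
\[
\E\sum_{w\text{ with a big parent}}F_{3r}(w)^3\le Kn\,\E[\xi;\xi>\Delta]\,r^4(r+\kappa).
\]

Start from any $w$ and move towards the root. Stop on reaching the root or a vertex with a big parent, or after visiting $r$ vertices. Every visited vertex $w'$ has $F_{3r}(w')\ge F_{2r}(w)$. Hence
\[
\max_wF_{2r}(w)\le F_{3r}(\mathrm{root})+\Big(\frac1r\sum_wF_{3r}(w)^3+\sum_{w\text{ with a big parent}}F_{3r}(w)^3\Big)^{1/3}.
\]
Generation $j\ge1$ of $T_n$ has expected size at most $Kj$ \cite[Theorem 1.13]{J06}, so $\E F_{3r}(\mathrm{root})\le Kr^2$. For $r\le2\theta\sqrt n$, the bounds \eqref{mom} and Jensen's inequality now yield
\begin{equation}\label{scale}
\frac1r\,\E\max_wF_{2r}(w)\le Kr+K\big(n(r+\kappa)\big)^{1/3}\le K(nr)^{1/3}+K\theta^{1/3}\frac{\sqrt n}{\log n}.
\end{equation}

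Finally, let $C$ be a subtree with no big vertex and $|C|\le\theta^2n/2$, and let $x\in C$. The set $C\cap B(x,r)$ is a subtree, and all its vertices are within distance $2r$ of its top vertex $w$. So it has at most $F_{2r}(w)$ vertices. Splitting the distances up to $\theta\sqrt n$ dyadically, we get
\[
V_C(x)\le\sum_{r=2^j\le2\theta\sqrt n}\frac2r\max_wF_{2r}(w)+\frac{|C|}{\theta\sqrt n}.
\]
The last term is at most $\theta\sqrt n$, and the sum has $O(\log n)$ terms and does not depend on $C$ or $x$. By \eqref{scale}, its expectation is at most $K\theta^{1/3}\sqrt n$. Hence $\E Y_\theta\le K\theta^{1/3}$. \qed

\end{document}
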